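\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{thmsh}{Theorem Sh}
\newtheorem*{thmu}{Theorem U}
\numberwithin{equation}{section}
\def\C{{\mathbb C}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\def\LL{{\mathcal L}}
\def\M{{\mathcal M}}
\def\e{{\mathbf e}}
\def\epsilon{\varepsilon}
\def\phi{\varphi}
\def\leq{\leqslant}
\def\geq{\geqslant}

\begin{document}

\title{Multiplicity and cyclicity of the powers of a weighted bilateral shift}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shkarin proved that a weighted bilateral shift $T$ on $\ell_p(\Z)$, $p\leq2$, is supercyclic as soon as $T^2$ or $T\oplus T$ is cyclic. We show that this is the case $k=1$ of a theorem on powers of multiplicity at most $k$, which holds for $p\leq 1+1/k$ and for no larger $p$. We also determine which implications of his theorem survive for $p>2$. In that range the set of $n$ for which $T^n$ is cyclic can be any non-empty set closed under taking divisors, with $T\oplus T$ cyclic. In particular, $T\oplus T$ can be cyclic while $T^2$ is not. Moreover, all powers of $T$ can be cyclic while $T$ is not weakly supercyclic. The last two statements solve two problems of Shkarin.
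\end{abstract}

{\small
\noindent{\bf MSC:} 47A16, 47B37

\noindent{\bf Keywords:} Cyclicity, Multiplicity, Supercyclicity, Weak supercyclicity, Weighted bilateral shifts
}

\section{Introduction}

We work with complex Banach spaces and write $\N=\{1,2,\dots\}$, $\Z_+=\N\cup\{0\}$. The {\it multiplicity} $\mu(T)$ of a bounded operator $T$ is the least number of vectors whose orbits together have dense linear span. Thus $T$ is {\it cyclic} when $\mu(T)=1$. The {\it projective orbit} of $x$ is $O(x)=\{\lambda T^nx:\lambda\in\C,\ n\in\Z_+\}$, and $T$ is {\it (weakly) supercyclic} if some projective orbit is (weakly) dense. The direct sum of $N$ copies of $T$ is denoted $T^{(N)}$.

A {\it weighted bilateral shift} is an operator $Te_n=w_ne_{n-1}$, where $w$ is a bounded sequence of non-zero numbers. It acts on $\ell_p(\Z)$ if $1\leq p<\infty$, and the value $p=\infty$ always refers to $c_0(\Z)$. We describe $T$ by its {\it norm sequence} $\omega$, given by $\omega_0=1$ and $\omega_{n+1}=|w_{-n}|\omega_n$ for $n\in\Z$. For a formal Laurent series $x=\sum x(n)z^n$ put
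$$
\|x\|=\|x\|_\omega=\|\{x(n)\omega_n\}_{n\in\Z}\|_p,
$$
and let $X$ be the space of those $x$ for which $\{x(n)\omega_n\}$ lies in $\ell_p(\Z)$ (in $c_0(\Z)$ if $p=\infty$). Then $T$ is isometrically similar to multiplication by $z$ on $X$, and we identify the two operators. The Laurent polynomials form a dense subspace $\LL$ of $X$. Every positive sequence with $\omega_0=1$ and $\sup\omega_{n+1}/\omega_n<\infty$ is a norm sequence.

In this notation, the theorem of Salas \cite{sal} says that $T$ is supercyclic if and only if $\inf\{\omega_a\omega_b:a+b=m\}=0$ for every $m\in\Z$. Montes-Rodr\'{\i}guez and Salas \cite{ms} showed that this is also equivalent to the Supercyclicity Criterion. Cyclicity of $T$ is much less understood, see \cite{aag}. For the higher powers of $T$, Shkarin \cite[Theorem~1.1]{shk} proved the following result, extending his work \cite{shk1}.

\begin{thmsh}
For a weighted bilateral shift $T$ on $\ell_p(\Z)$ with $1\leq p\leq2$, these conditions are equivalent: {\rm(C1)} the Supercyclicity Criterion; {\rm(C2)} supercyclicity; {\rm(C3)} weak supercyclicity; {\rm(C4)} cyclicity of $T\oplus T$; {\rm(C5)} cyclicity of $T^n$ for some $n\geq2$; {\rm(C6)} cyclicity of $T^n$ for all $n\in\N$.
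\end{thmsh}

We go beyond this theorem in two directions: higher multiplicity, and $p>2$. Multiplicities of powers and direct sums of general operators were studied by Atzmon \cite{atz}, by Herrero and Wogen \cite{hw}, and by Grivaux and Roginskaya \cite{gr}. The last authors proved that $\mu(T^{(n)})$ is either eventually constant or grows at least as fast as $n$. For shifts we obtain an explicit criterion, together with its exact range of validity.

\begin{theorem}\label{main}
Let $k\in\N$, $1\leq p\leq1+\frac1k$, and let $T$ be a weighted bilateral shift on $\ell_p(\Z)$. The following are equivalent:

\smallskip
\noindent{\rm(M1)} \ $\inf\{\omega_{n_0}\omega_{n_1}\cdots\omega_{n_k}:n_0+\dots+n_k=m\}=0$ for every $m\in\Z$;

\smallskip
\noindent{\rm(M2)} \ $O(x_1)+\dots+O(x_k)$ is dense for some vectors $x_1,\dots,x_k$;

\smallskip
\noindent{\rm(M3)} \ $O(x_1)+\dots+O(x_k)$ is weakly dense for some vectors $x_1,\dots,x_k$;

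\smallskip
\noindent{\rm(M4)} \ $\mu(T^{(k+1)})\leq k$;

\smallskip
\noindent{\rm(M5)} \ $\mu(T^n)\leq k$ for some $n>k$;

\smallskip
\noindent{\rm(M6)} \ $\mu(T^n)\leq k$ for all $n\in\N$.

\smallskip
\noindent If $1+\frac1k<p\leq\infty$, then some weighted bilateral shift satisfies {\rm(M4)--(M6)} and fails {\rm(M1)}.
\end{theorem}

For $k=1$, (M1) is the condition of Salas, and we recover Theorem~Sh. On $\ell_1(\Z)$ the theorem applies to all $k$ at once, with the following consequence.

\begin{corollary}\label{l1}
Let $T$ be a weighted bilateral shift on $\ell_1(\Z)$, and let $\kappa$ be the least $k$ for which {\rm(M1)} holds $(\kappa=\infty$ if there is none$)$. Then $\mu(T^n)\geq n$ for $n\leq\kappa$, and $\mu(T^n)=\kappa$ for $n\geq\kappa$.
\end{corollary}

All values of $\kappa$ occur, see Section~\ref{end}.

Now let $p>2$. It is shown in \cite{shk} that the implications
\begin{equation}\label{chain}
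{\rm(C1)}\Longleftrightarrow{\rm(C2)}\Longrightarrow{\rm(C3)}\Longrightarrow{\rm(C6)}\Longrightarrow{\rm(C5)}\Longrightarrow{\rm(C4)}
\end{equation}
remain true. The unweighted shift satisfies (C3) and not (C2), by \cite[Theorem~1.5]{shk1}. The other three converses are left undecided in \cite{shk}. Problem~4.3 of that paper asks for a shift satisfying (C6) and not (C3). Problem~4.5 asks whether there is any operator $T$ on a separable Banach space with $T\oplus T$ cyclic and $T^2$ non-cyclic. We know of no earlier solution to either problem, and we solve both.

For any operator, the set of $n$ such that $T^n$ is cyclic contains all divisors of its elements. For shifts with $p\leq2$, Theorem~Sh leaves only the possibilities $\varnothing$, $\{1\}$ and $\N$. For $p>2$ there is no such restriction.

\begin{theorem}\label{div}
Let $2<p\leq\infty$, and let $D\subseteq\N$ be a non-empty set containing all divisors of its elements. Then there is a weighted bilateral shift $T$ such that $T\oplus T$ is cyclic and
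$$
\{n\in\N:T^n\text{ is cyclic}\}=D.
$$
\end{theorem}

The choice $D=\{1\}$ answers \cite[Problem~4.5]{shk}. For symmetric monotone norm sequences, on the other hand, (C4)--(C6) stay equivalent and can be decided explicitly. For $2<p\leq\infty$ define $q$ and $p'$ by $\frac1q=1-\frac2p$ and $\frac1{p'}=1-\frac1p$.

\begin{theorem}\label{mono}
Let $2<p<\infty$, and suppose that $\omega_{-n}=\omega_n\leq\omega_{n+1}$ for $n\in\Z_+$. If $\sum\omega_n^{-2q}=\infty$, then all powers of $T$ are cyclic. Otherwise $\mu(T^n)\geq\mu(T^{(n)})\geq n$ for every $n\in\N$.
\end{theorem}

This leads to an explicit answer to \cite[Problem~4.3]{shk}.

\begin{theorem}\label{weak}
Let $2<p\leq\infty$ and $\omega_n=(1+|n|)^\beta$, where $\frac1{2q+p'}<\beta<\frac1{2q}$. Then all powers of $T$ are cyclic, and $T$ is not weakly supercyclic.
\end{theorem}

Together with Theorem~\ref{div} for $D=\{1,2\}$ and $D=\{1\}$, this determines all implications between the six conditions.

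\begin{corollary}
For each $p\in(2,\infty]$, none of the four one-way implications in \eqref{chain} can be reversed for weighted bilateral shifts.
\end{corollary}

\section{Proof of Theorem~\ref{main}}

Our upper bounds for multiplicity rest on the universality criterion \cite[Theorem~1]{ge}.

\begin{thmu}
Let $\mathcal F$ be a family of continuous maps from a complete metric space $Y$ to a separable metric space $Z$. If the union of their graphs is dense in $Y\times Z$, then $\{f(y):f\in\mathcal F\}$ is dense in $Z$ for some $y\in Y$.
\end{thmu}

Let $k,r\in\N$, $m\in\Z_+$ and $\epsilon>0$. We call $(y_0,\dots,y_k)\in\LL^{k+1}$ a {\it $(k,r,m,\epsilon)$-system} for $\omega$ if $y_iy_{i+1}\cdots y_k\in\C[z^r]$ for $1\leq i\leq k$, and
$$
\|z^{-m}y_i\|_\omega\leq\epsilon\quad(0\leq i\leq k),\qquad \|z^{-m}(y_0\cdots y_k-1)\|_\omega\leq\epsilon.
$$

\begin{lemma}\label{crit}
Fix $k,r\in\N$, and suppose that $\omega$ has a $(k,r,m,\epsilon)$-system for all $m$ and $\epsilon$. Then $\mu((T^r)^{(N)})\leq k$ for every $N\in\N$. If each $y_i$ can be taken to be a scalar multiple of a power of $z$, then {\rm(M2)} holds.
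\end{lemma}

\begin{proof}
Consider the maps $(F_1,\dots,F_k)\mapsto\sum R_iF_i$ from $(X^N)^k$ to $X^N$, where $R_i\in\C[z^r]$. Given $F_0,\dots,F_k\in\LL^N$, choose $m$ so that all their components lie in $z^{-m}\C[z]$. Since $T$ is bounded, there is $C$ with $\|yF_i\|\leq C\|z^{-m}y\|$ for all $y\in\LL$ and all $i$. Take a $(k,r,m,\epsilon)$-system. Put $R_i=-y_i\cdots y_k$ for $0\leq i\leq k$ and $F_i'=F_i-y_{i-1}F_{i-1}$ for $1\leq i\leq k$. Then $\|F_i'-F_i\|\leq C\epsilon$, and
$$
\sum_{i=1}^kR_iF_i'=\sum_{i=1}^k(R_iF_i-R_{i-1}F_{i-1})=y_0\cdots y_kF_0-y_kF_k
$$
is within $2C\epsilon$ of $F_0$. Theorem~U gives the first assertion. For the second, take $N=1$ and use only the maps with $R_i=\lambda_iz^{n_i}$, $n_i\in\Z_+$.
\end{proof}

For $n\in\N$, let $X_n$ be the closed span of $\{z^{nj}:j\in\Z\}$ and let $S_n$ be the restriction of $T^n$ to $X_n$. In particular $S_1=T$. If $JA=BJ$ for a bounded operator $J$ with dense range, then $\mu(B)\leq\mu(A)$. For instance, $\mu(A^{(N)})$ is non-decreasing in $N$. The next lemma is a variant of \cite[Corollary~2.5]{shk}.

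\begin{lemma}\label{pow}
$\mu(T^{(n)})\leq\mu(S_n^{(n)})\leq\mu(T^n)$ for every $n\in\N$.
\end{lemma}

\begin{proof}
A closed $T^{(n)}$-invariant subspace containing $(X_n)^n$ contains $\LL^n$. This gives the first inequality. For $x\in X$, let $x_i$ be the part of $x$ with exponents congruent to $-i$ modulo $n$. The operator $Jx=(z^ix_i)_{i=0}^{n-1}$ from $X$ to $(X_n)^n$ is bounded, has dense range and satisfies $JT^n=S_n^{(n)}J$. This gives the second.
\end{proof}

All our lower bounds come from determinants. The idea of bounding multiplicity by multilinear maps is due to Atzmon \cite{atz}.

\begin{lemma}\label{sing}
If $\mu(S_n^{(k+1)})\leq k$, then every $(k+1)\times(k+1)$ matrix with entries in $X_n$ is an entrywise norm limit of matrices with entries in $\LL\cap X_n$ and with determinant $0$.
\end{lemma}

\begin{proof}
Let $F_1,\dots,F_k$ generate $(X_n)^{k+1}$. Approximate the $i$-th row of the given matrix by $\sum_jR_{ij}F_j$ with $R_{ij}\in\C[z^n]$. Keeping the $R_{ij}$ fixed, replace each $F_j$ by a sufficiently close vector with components in $\LL\cap X_n$. The resulting matrix has rank at most $k$ over $\C(z)$.
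\end{proof}

\begin{proposition}\label{easy}
For all $k\in\N$ and $1\leq p\leq\infty$,
$$
{\rm(M1)}\Longrightarrow{\rm(M2)}\Longrightarrow{\rm(M3)}\Longrightarrow{\rm(M6)}\Longrightarrow{\rm(M5)}\Longrightarrow{\rm(M4)}.
$$
\end{proposition}

\begin{proof}
Assume (M1), and fix $m$ and $\epsilon$. There are integers $n_0\leq\dots\leq n_k$ with sum $0$ such that $\prod\omega_{n_i-m}=\tau^{k+1}$ with $0<\tau\leq\epsilon$. Put $y_i=\tau\omega_{n_i-m}^{-1}z^{n_i}$. Then $y_0\cdots y_k=1$, and $n_i+\dots+n_k\geq0$ for each $i$. So the $y_i$ form a $(k,1,m,\epsilon)$-system, and Lemma~\ref{crit} gives (M2).

Assume (M3), and fix $n$. For $j\in\{0,\dots,n-1\}^k$, let $Y_j$ be the closed $T^n$-invariant subspace generated by $T^{j_1}x_1,\dots,T^{j_k}x_k$. The union of the $Y_j$ is weakly closed and contains $O(x_1)+\dots+O(x_k)$, so it equals $X$. A complex vector space is not a finite union of proper subspaces. Hence some $Y_j$ equals $X$, and $\mu(T^n)\leq k$.

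Lemma~\ref{pow} shows that (M5) implies (M4). The other two implications are immediate.
\end{proof}

We next describe a way of building norm sequences, which is used both here and in Section~\ref{s3}. A {\it preweight} is a map $\omega:\Z\to(0,\infty]$ such that $\omega_0=1$, $\omega_{n+1}\leq2\omega_n$ for all $n$, $\inf2^{-n}\omega_n>0$, and $\omega_n=\infty$ for all sufficiently negative $n$. The quantity $\|x\|_\omega$ and the notion of a system keep their meaning, with $0\cdot\infty=0$. A preweight $\omega'$ is an {\it $m$-refinement} of $\omega$ if
$$
\omega'\leq\omega,\qquad \omega'_n=\omega_n\ \text{ for }|n|\leq m,\qquad \omega'_{-m-1}<\infty.
$$
Let $\omega^{(0)}$ be the preweight equal to $2^n$ for $n\geq0$ and to $\infty$ for $n<0$.

\begin{lemma}\label{limit}
Suppose that, for each $m\in\Z_+$, the preweight $\omega^{(m+1)}$ is an $m$-refinement of $\omega^{(m)}$ and has a $(k,r_m,m,4^{-m})$-system. Then $\omega=\lim\omega^{(m)}$ is a norm sequence which agrees with $\omega^{(m)}$ on $[-m,m]$. Its shift satisfies $\mu((T^r)^{(N)})\leq k$ for every $N$ and every $r$ occurring infinitely often in $\{r_m\}$.
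\end{lemma}

\begin{proof}
On $[-m,m]$ the preweight $\omega^{(m)}$ is finite and is not changed later. So $\omega$ is finite and positive, and $\|T\|\leq2$. Since $\omega\leq\omega^{(m+1)}$, the $m$-th system is a $(k,r_m,m',2^{-m})$-system for $\omega$ whenever $0\leq m'\leq m$. Apply Lemma~\ref{crit}.
\end{proof}

Refinements will come from Laurent polynomials in several variables. Let $G$ be the group of monomials $t_1^{a_1}\cdots t_s^{a_s}$, $a_i\in\Z$, in an ordered list of variables. Given $r,\nu\in\N$ and an integer $B\geq10\nu$, put
$$
\pi(t_1^{a_1}\cdots t_s^{a_s})=r(a_1B+\dots+a_sB^s).
$$
Since $4\nu/(B-1)<1/2$, we have
\begin{equation}\label{sep}
|\pi(g)|\geq\nu\quad\text{if $g\neq1$ has all exponents in $[-4\nu,4\nu]$},
\end{equation}
and $\pi(g)$ then has the sign of the last non-zero exponent of $g$. We write $y\mapsto\widehat y$ for the algebra homomorphism induced by $g\mapsto z^{\pi(g)}$.

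Let $\omega$ be a preweight with $\omega_{-m}<\infty$. Let $\Gamma\subset G\setminus\{1\}$ consist of monomials with exponents in $[-2\nu,2\nu]$, at least one of which has $\pi(g)<0$. Assign a {\it cost} $c(g)>0$ to each $g\in\Gamma$, and define
\begin{equation}\label{new}
\omega'_n=\min\bigl(\{\omega_n\}\cup\{c(g)2^{n-\pi(g)+m}:g\in\Gamma,\ n\geq\pi(g)-m\}\bigr).
\end{equation}
This is a preweight with $\omega'\leq\omega$ and $\omega'_{-m-1}<\infty$. If $\nu>2m$ and $|n|\leq m$, every term of \eqref{new} coming from $\Gamma$ is at least $2^\nu\min c$. Hence $\omega'$ is an $m$-refinement of $\omega$ once $\nu$ exceeds a number depending only on $\omega$, $m$ and a lower bound for the costs. By \eqref{sep}, $\pi$ is injective on $\Gamma$, so
\begin{equation}\label{cost}
\|z^{-m}\widehat y\,\|_{\omega'}\leq\|\{a_gc(g)\}_{g\in\Gamma}\|_p\quad\text{for }y=\sum_{g\in\Gamma}a_gg.
\end{equation}

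\begin{lemma}\label{sharp}
Let $1+\frac1k<p\leq\infty$, and let $\omega$ be a preweight with $\omega_{-m}<\infty$ such that
\begin{equation}\label{one}
\omega_{n_0}\cdots\omega_{n_k}\geq1\quad\text{whenever }n_0+\dots+n_k=0.
\end{equation}
Then, for any $r\in\N$ and $\epsilon>0$, some $m$-refinement of $\omega$ satisfies \eqref{one} and has a $(k,r,m,\epsilon)$-system.
\end{lemma}

\begin{proof}
As $k>(k+1)/p$, there is an integer $L\geq2$ for which
$$
c_0=\tfrac12\epsilon L^k(kL)^{-1/p}\quad\text{and}\quad c_1=\epsilon L^{-1/p}
$$
satisfy $c_0c_1^k\geq1$. Put $l=k(L-1)$, $f=1+v+\dots+v^{L-1}$ and $h=\sum_{t=-l}^{kl}a_tv^t$. Here $a_t=L^{-k}$ for $t\leq0$, while $a_1,\dots,a_{kl}$ are chosen one after another so that $v,\dots,v^{kl}$ have zero coefficients in $hf^k$. This is possible because $f(0)=1$. The constant term of $hf^k$ is $L^{-k}f(1)^k=1$. So the exponents of $hf^k-1$ lie in
$$
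Z=\{-l,\dots,-1\}\cup\{kl+1,\dots,kl+l\}.
$$
No non-empty sum of at most $k+1$ elements of $Z$, with repetitions allowed, equals $0$.

Use the variables $v,u_1,\dots,u_k$, and put $u_0=(u_1\cdots u_k)^{-1}$, $y_0=u_0h$ and $y_i=u_if$ for $1\leq i\leq k$. Let $\Gamma$ consist of
\begin{itemize}
\item $u_iv^t$ with $1\leq i\leq k$ and $0\leq t<L$, at cost $c_1$;
\item $u_0v^t$ with $-l\leq t\leq0$, at cost $c_0$;
\item $u_0v^t$ with $1\leq t\leq kl$, and $v^t$ with $t\in Z$, at a cost $c_2>0$.
\end{itemize}
Fix $c_2$ so small that the right side of \eqref{cost} is at most $\epsilon$ for each $y_i$ and for $y_0\cdots y_k-1=hf^k-1$. For large $\nu$, formula \eqref{new} gives an $m$-refinement $\omega'$ with the $(k,r,m,\epsilon)$-system $(\widehat y_0,\dots,\widehat y_k)$.

To check \eqref{one}, let $\sum n_i=0$ with all $\omega'_{n_i}$ finite. Put $g_i=1$ if $\omega'_{n_i}=\omega_{n_i}$, and otherwise let $g_i\in\Gamma$ attain the minimum in \eqref{new}. Write $n_i=\pi(g_i)+s_i$. Then $s_i\geq-b$ and $\omega'_{n_i}\geq c_*2^{s_i}$, where $b,c_*>0$ depend neither on $\nu$ nor on the $n_i$.

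Suppose that $g_0\cdots g_k\neq1$. For large $\nu$, \eqref{sep} gives $|\sum s_i|\geq\nu>(k+1)b$, so $\sum s_i\geq\nu$ and $\prod\omega'_{n_i}\geq c_*^{k+1}2^\nu\geq1$.

Suppose that $g_0\cdots g_k=1$. Then the symbols $u_0,\dots,u_k$ occur equally often among the $g_i$, so either none occurs or each occurs once. In the first case the property of $Z$ forces all $g_i=1$, and \eqref{one} for $\omega$ applies. In the second case the factor $u_0v^t$ must have $-l\leq t\leq0$. Since $\sum s_i=0$, we get $\prod\omega'_{n_i}\geq c_0c_1^k\geq1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $p\leq1+\frac1k$. By Proposition~\ref{easy}, we only need to deduce (M1) from (M4). Suppose that the infimum in (M1) equals $c>0$ for some $m$. For $x_0,\dots,x_k\in\LL$, Young's convolution inequality with $k+1$ exponents equal to $1+\frac1k$ gives
$$
|(x_0\cdots x_k)(m)|\leq\frac1c\sum_{n_0+\dots+n_k=m}\ \prod_{i=0}^k|x_i(n_i)|\omega_{n_i}\leq\frac1c\prod_{i=0}^k\|x_i\|.
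$$
Thus the coefficient of $z^m$ in $\det M$ is a norm continuous function of a $(k+1)\times(k+1)$ matrix $M$ over $\LL$. It equals $1$ at ${\rm diag}(z^m,1,\dots,1)$. By Lemma~\ref{sing} with $n=1$, (M4) fails.

Let $p>1+\frac1k$, and let $\{r_m\}$ take each value in $\N$ infinitely often. The preweight $\omega^{(0)}$ satisfies \eqref{one}. Repeated use of Lemma~\ref{sharp} produces a sequence as in Lemma~\ref{limit}, all of whose terms satisfy \eqref{one}. The limit also satisfies \eqref{one}, so (M1) fails. By Lemma~\ref{limit}, (M6) holds, and hence so do (M5) and (M4).
\end{proof}

\section{Proof of Theorem~\ref{div}}\label{s3}

We shall insert systems in the variable $z^r$ for $r\in D$, while keeping the $2\times2$ identity matrix away from the singular matrices in the variable $z^n$ for $n\notin D$. The systems are built from $\exp(L(v-v^{-1}))$ and its reciprocal, whose Laurent coefficients are all small when $L$ is large. The first lemma shows that a rotational symmetry prevents such spreading of the coefficients.

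\begin{lemma}\label{rigid}
Let $f=\sum_{t\geq-m}f_t(v)z^t$ and $h$ be such that $z^mf$ and $z^mh$ are holomorphic for $|z|<1$, $v=(v_1,v_2)\in(\C\setminus\{0\})^2$. Assume that
\begin{itemize}
\item[\rm(i)] $fh$ does not depend on $v$ and is not identically zero;
\item[\rm(ii)] there is $C$ such that $|z^mf|\leq C\exp(CR^{3/2})$ whenever $R^{-1}\leq|v_1|,|v_2|\leq R$;
\item[\rm(iii)] $f(\zeta z,\chi v)=\lambda f(z,v)$ for some unimodular $\zeta,\chi,\lambda$ with $\chi\neq1$.
\end{itemize}
Then each $f_t$ is a Laurent polynomial with at most $(2t+2m+1)^2$ terms.
\end{lemma}

\begin{proof}
Write $f=z^{t_0}F$ and $h=z^{t_1}H$, where $F,H$ are holomorphic and $F(0,\cdot)$, $H(0,\cdot)$ are not identically zero. Then $FH$ is a function of $z$ alone which is non-zero at $0$. So $F$ has no zeros when $z$ lies in a small disk about $0$. There we can write
$$
F=v^a\exp\psi(z,v),\qquad\psi=\sum_{\alpha\in\Z^2}\psi_\alpha(z)v^\alpha,
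$$
with $a\in\Z^2$ and $\psi$ holomorphic.

Fix $z\neq0$ in this disk and $\alpha$ with $|\alpha|=|\alpha_1|+|\alpha_2|\geq2$. On the torus $|v_j|=R^{{\rm sgn}\,\alpha_j}$, $R\geq1$, condition (ii) shows that $C'R^{3/2}-{\rm Re}\,\psi\geq0$ with $C'$ independent of $R$. This non-negative function has mean $C'R^{3/2}-{\rm Re}\,\psi_0(z)$, which bounds all its Fourier coefficients. Therefore
$$
\psi_\alpha(z)R^{|\alpha|}+\overline{\psi_{-\alpha}(z)}R^{-|\alpha|}=O(R^{3/2})\quad\text{as }R\to\infty,
$$
and $\psi_\alpha=0$. By (iii), $\psi(0,\chi v)-\psi(0,v)$ is constant. Since $\chi\neq1$, this gives $\psi_\alpha(0)=0$ for $|\alpha|=1$. Expanding the exponential, we see that the coefficient of $z^j$ in $\exp\psi$ involves only exponents from $[-j,j]^2$. Take $j=t-t_0\leq t+m$.
\end{proof}

The second lemma extracts products as in (i) from a singular matrix. Let $\F$ be the field of quotients of holomorphic functions of $(z,v_1,\dots,v_d)$ on $\{|z|<1\}\times(\C\setminus\{0\})^d$. Let $u_1,\dots,u_d$ be indeterminates. In this section $u_0=1$.

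\begin{lemma}\label{alg}
Let
\begin{equation}\label{form}
M=A+\sum_{0\leq i,j\leq d,\ i\neq j}u_iu_j^{-1}M_{ij},
\end{equation}
where $A$ and the $M_{ij}$ are $2\times2$ matrices over $\F$, $A$ depends only on $z$, and $M_{ij}$ does not depend on $v_l$ for $l\notin\{i,j\}$. Suppose that $\det M=0$ and $\det A\neq0$. Then there is $I\subseteq\{0,\dots,d\}$ such that
$$
\det A=\sum_{i,j\in I,\ i<j}\Delta_{ij},
$$
where $\Delta_{ij}$ is a sum of four terms $\pm fh$, with $f$ an entry of $M_{ij}$ and $h$ an entry of $M_{ji}$. If $|I|\geq4$, each of these products depends only on $z$.
\end{lemma}

\begin{proof}
The ring $\F[u_1^{\pm1},\dots,u_d^{\pm1}]$ has unique factorization. Dividing a non-zero row of $M$ by the greatest common divisor of its entries, we obtain a row $\eta$ with $M=\xi\eta$ for some column $\xi$ over this ring.

Index the monomials $u^a=u_0^{a_0}\cdots u_d^{a_d}$ by the lattice of all $a\in\Z^{d+1}$ with $\sum a_i=0$. Its points of Euclidean length at most $\sqrt2$ form the set $\Phi=\{\e_i-\e_j:0\leq i,j\leq d\}$, where the $\e_i$ are the unit vectors. Write $\xi=\sum_{a\in U}\xi_au^a$ and $\eta=\sum_{b\in V}\eta_bu^b$ with non-zero coefficients.

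An element of $U+V$ of maximal length has only one representation as $a+b$. Indeed, a second representation $a'+b'$ would make it the midpoint of the distinct points $a+b'$ and $a'+b$. Its coefficient in $M$ is therefore $\xi_a\eta_b\neq0$, so it belongs to $\Phi$. Consequently $U+V\subseteq\Phi$. Every non-zero element of $U+V$ thus has maximal length and a unique representation.

Put $W=U\cap(-V)$. Then $A=\sum_{a\in W}\xi_a\eta_{-a}$ and $W-W\subseteq\Phi$. Fix $a\in W$. Two distinct non-zero elements $\e_i-\e_j$ and $\e_s-\e_t$ of $W-a$ are at distance $\sqrt2$, so $i=s$ or $j=t$. It follows that all these elements have the same first index, or all have the same second index. Hence $W=\{c+\e_i:i\in I\}$ or $W=\{c-\e_i:i\in I\}$ for some $c$ and $I$.

Write $\xi_i,\eta_i$ for $\xi_a,\eta_{-a}$, where $a\in W$ corresponds to $i\in I$. By uniqueness of representations, for $i\neq j$ the matrices $\xi_i\eta_j$ and $\xi_j\eta_i$ are $M_{ij}$ and $M_{ji}$ in some order. The Cauchy--Binet formula gives
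$$
\det A=\sum_{i,j\in I,\ i<j}\det(\xi_i,\xi_j)\det(\eta_i,\eta_j),
$$
and each summand expands into four terms of the stated form.

Let $|I|\geq4$ and $N_i=\xi_i\eta_i$. Given $i\in I$ and $l\neq i$, choose distinct $j,s\in I\setminus\{i,l\}$. Each entry of $N_i$ is an entry of $\xi_i\eta_j$ times an entry of $\xi_s\eta_i$, divided by a non-zero entry of $\xi_s\eta_j$. So $N_i$ does not depend on $v_l$. The equality $N_i=A-\sum_{j\neq i}N_j$ then shows, for $i\geq1$, that $N_i$ does not depend on $v_i$ either. Finally, each product $fh$ in $\Delta_{ij}$ is an entry of $N_i$ times an entry of $N_j$.
\end{proof}

Let $\omega$ be a preweight, $n\in\N$ and $0<\epsilon\leq1$. Denote by $\M(\omega,n,\epsilon)$ the set of $2\times2$ matrices $M$ of formal Laurent series in $z^n$ such that each entry $x$ of $M-\mathbf 1$ has $\|x\|_\omega\leq\epsilon$. Here $\mathbf 1$ is the identity matrix. This set is compact for coefficientwise convergence. The exponents occurring in it are bounded below, so each coefficient of $\det M$ is a polynomial in finitely many coefficients of $M$.

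We say that $\omega$ {\it blocks} $(n,\epsilon)$ if $\det M\neq0$ for all $M\in\M(\omega,n,\epsilon)$. Every preweight blocks $(n,\epsilon)$ for small $\epsilon$, since the constant term of $\det M$ is then close to $1$.

\begin{proposition}\label{step}
Let $2<p\leq\infty$. Let $\omega$ be a preweight with $\omega_{-m}<\infty$ which blocks $(n,\epsilon_n)$ for each $n$ in a finite set $E$. Let $r\in\N$ be divisible by no element of $E$, and let $\epsilon>0$. Then some $m$-refinement of $\omega$ blocks the same pairs and has a $(1,r,m,\epsilon)$-system.
\end{proposition}

\begin{proof}
{\it Step 1: the parameters.} By compactness, there are $K\in\N$ and $\delta\in(0,1)$ such that
\begin{equation}\label{gap}
\max_{|t|\leq K}|(\det A)(t)|\geq\delta\quad\text{for all }n\in E,\ A\in\M(\omega,n,\epsilon_n).
\end{equation}
Put $C_0=(2K+4m+1)^3$, and choose $0<\theta<\min\{1,\epsilon\}$ with $96C_0\theta^2<\delta$.

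For $L>0$ let $\phi(v)=\exp(L(v-v^{-1}))=\sum b_lv^l$. Then $\phi(v)\phi(v^{-1})=1$ and $|b_l|\leq e^{L^2}L^{|l|}/|l|!$. Also $\sum|b_l|^2=1$, as $|\phi|=1$ on the unit circle. Apply van der Corput's second derivative estimate to
$$
b_l=\frac1{2\pi}\int_0^{2\pi}e^{i(2L\sin t-lt)}\,dt
$$
on the set where $|\sin t|\geq L^{-1/3}$. This gives $\sup_l|b_l|=O(L^{-1/3})$. Since $p>2$, we can fix $L$ with $\|b\|_p<\theta^2$. Next fix $\tau>0$ so small that the numbers $\rho_l=\max\{1,\tau(|l|!)^{2/3}\}$ satisfy
\begin{equation}\label{rho}
\|\{b_l\rho_l\}\|_p\leq\theta^2.
\end{equation}
Put $\Sigma=\sum_{l\in\Z}\rho_l^{-1}$. The inequality $R^l(l!)^{-2/3}\leq2^{-l}\exp(\frac23(2R)^{3/2})$ for $l\geq0$ shows that
\begin{equation}\label{growth}
\sum_{l\in\Z}R^{|l|}\rho_l^{-1}\leq C\exp(CR^{3/2})\quad\text{for }R\geq1.
\end{equation}
Finally, fix $d$ so large that $\sigma=d^{1/2-1/p}/\theta$ satisfies $48\Sigma^2/\sigma^2<\delta$ and $\sigma\geq\max\{1,\Sigma\}$.

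\smallskip
{\it Step 2: the refinements.} Use the variables $v_1,\dots,v_d,u_1,\dots,u_d$, in this order. Let $\Gamma_\infty$ consist of the monomials
$$
u_i^{\pm1}v_i^l\ \text{ at cost }\sigma\rho_l,\qquad u_iu_j^{-1}v_i^lv_j^{l'}\ \text{ at cost }\sigma^2\rho_l\rho_{l'},
$$
where $1\leq i,j\leq d$, $i\neq j$ and $l,l'\in\Z$. Let $\Gamma_\nu$ consist of those with $|l|,|l'|\leq\nu$, together with the {\it auxiliary} monomials $v_i^l$, $1\leq|l|\leq2\nu$, at cost $\nu^2$.

Choose $B\geq10\nu$ congruent to $1$ modulo every $n\in E$. Let $\pi_\nu$ be the resulting map $\pi$, and let $\omega^\nu$ be given by \eqref{new} with $\Gamma=\Gamma_\nu$. All costs are at least $1$, so $\omega^\nu$ is an $m$-refinement of $\omega$ for large $\nu$. Put $\phi_\nu(v)=\sum_{|l|\leq\nu}b_lv^l$ and
$$
P=d^{-1/2}\sum_{i=1}^du_i\phi_\nu(v_i),\qquad Q=d^{-1/2}\sum_{i=1}^du_i^{-1}\phi_\nu(v_i^{-1}).
$$
Then $\widehat P\in\C[z^r]$. By \eqref{cost} and \eqref{rho}, the $\omega^\nu$-norms of $z^{-m}\widehat P$ and $z^{-m}\widehat Q$ are at most $d^{1/p-1/2}\sigma\theta^2=\theta$. Further,
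$$
PQ-1=\frac1d\sum_{i\neq j}u_iu_j^{-1}\phi_\nu(v_i)\phi_\nu(v_j^{-1})+\frac1d\sum_i\bigl(\phi_\nu(v_i)\phi_\nu(v_i^{-1})-1\bigr).
$$
The first sum contributes at most $d^{2/p-1}\sigma^2\theta^4=\theta^2$ to the norm of $z^{-m}(\widehat P\widehat Q-1)$. The second involves only $1$ and auxiliary monomials, and its coefficients have $\ell_1$-norm $O(\sum_{|l|>\nu}|b_l|)=o(\nu^{-2})$. So it contributes $o(1)$. Hence $(\widehat Q,\widehat P)$ is a $(1,r,m,\epsilon)$-system for $\omega^\nu$ when $\nu$ is large.

It remains to prove that $\omega^\nu$ blocks the given pairs for large $\nu$. Suppose not. Then, for some $n\in E$ and infinitely many $\nu$, there is $M_\nu\in\M(\omega^\nu,n,\epsilon_n)$ with $\det M_\nu=0$.

\smallskip
{\it Step 3: passing to independent variables.} For each $s$ with $\omega^\nu_s<\omega_s$, choose $g\in\Gamma_\nu$ attaining the minimum in \eqref{new}, and replace $z^s$ in $M_\nu$ by $z^{s-\pi_\nu(g)}g$. Leave the other terms unchanged. This gives a matrix
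$$
\widetilde M_\nu=A_\nu(z)+\sum_{g\in\Gamma_\nu}\sum_{t\geq-m}Y_\nu(t,g)z^tg
$$
with the following properties, where $\deg g$ is the sum of the exponents of $g$:
\begin{itemize}
\item[(a)] $A_\nu\in\M(\omega,n,\epsilon_n)$;
\item[(b)] in each of the four matrix positions, the family $\{c(g)2^{t+m}Y_\nu(t,g)\}_{t,g}$ has $\ell_p$-norm at most $1$;
\item[(c)] $Y_\nu(t,g)=0$ unless $n$ divides $t+r\deg g$.
\end{itemize}
Property (c) holds because $\pi_\nu(g)\equiv r\deg g$ modulo $n$.

Pass to a subsequence along which all coefficients converge, and regard the entries as elements of the convolution algebra $\ell_1(\Z\times G)$. By (b), the auxiliary monomials contribute at most $8d/\nu$ to the norm of an entry. The remaining coefficients have a summable majorant independent of $\nu$, since $\sum1/\omega_t$ and $\sum_{g\in\Gamma_\infty}1/c(g)$ converge. So $\widetilde M_\nu$ converges in $\ell_1(\Z\times G)$ to a matrix
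$$
M=A(z)+\sum_{g\in\Gamma_\infty}\sum_{t\geq-m}Y(t,g)z^tg,
$$
which again satisfies (a)--(c).

The substitution $z^tg\mapsto z^{t+\pi_\nu(g)}$ is a contractive homomorphism $H_\nu:\ell_1(\Z\times G)\to\ell_1(\Z)$. We have $\|H_\nu x\|_1\to\|x\|_1$ for finitely supported $x$ by \eqref{sep}, and hence for all $x$. Since $H_\nu\det\widetilde M_\nu=\det M_\nu=0$,
$$
\|\det M\|_1=\lim\|H_\nu\det M\|_1\leq\lim\|\det M-\det\widetilde M_\nu\|_1=0.
$$

{\it Step 4: the contradiction.} Group the terms of $M$ as in \eqref{form}. By (b) and \eqref{growth}, the entries of $z^mM_{ij}$ are holomorphic for $|z|<1$ and non-zero $v_1,\dots,v_d$. They involve only those $v_l$ with $l\in\{i,j\}$, and the entries of $M_{ij}$ satisfy (ii) of Lemma~\ref{rigid} (with a dummy variable if $0\in\{i,j\}$). Put $\zeta=\exp(2\pi\sqrt{-1}/n)$ and $\chi=\zeta^r$. Then $\chi\neq1$, as $n$ does not divide $r$. By (c), $M(\zeta z,\chi u,\chi v)=M(z,u,v)$, where $u=(u_1,\dots,u_d)$. So the entries of $M_{ij}$ also satisfy (iii). By (a) and \eqref{gap}, $\det A\neq0$. Let $I$ be given by Lemma~\ref{alg}.

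Suppose that $|I|\leq3$. By (b), the coefficients of any entry of any $M_{ij}$ have $\ell_1$-norm at most $2\Sigma/\sigma$. As $\det A$ is a sum of at most $12$ products $\pm fh$, its coefficients are bounded by $48\Sigma^2/\sigma^2<\delta$. This contradicts \eqref{gap}.

Suppose that $|I|\geq4$. Let $\gamma_{ij}$ be the supremum of the moduli of all Laurent coefficients of the entries of $M_{ij}$. Consider a non-zero product $fh$ occurring in $\Delta_{ij}$, and let $|t|\leq K$. Since $fh$ depends only on $z$, its coefficient at $z^t$ is the sum, over $-m\leq s\leq t+m$, of the constant terms of $f_s(v)h_{t-s}(v)$. By Lemma~\ref{rigid}, each such $f_s$ has at most $(2K+4m+1)^2$ terms. So this coefficient is bounded by $C_0\gamma_{ij}\gamma_{ji}$, and
$$
|(\det A)(t)|\leq4C_0\sum_{i<j}\gamma_{ij}\gamma_{ji}\leq2C_0\sum_{i\neq j}\gamma_{ij}^2.
$$
By (b), each of the families $\{\sigma\gamma_{i0}\}$, $\{\sigma\gamma_{0i}\}$ and $\{\sigma^2\gamma_{ij}\}$, with $i,j\geq1$, has $\ell_p$-norm at most $4$. H\"older's inequality gives
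$$
\sum_{i\neq j}\gamma_{ij}^2\leq16\bigl(2d^{1-2/p}\sigma^{-2}+d^{2-4/p}\sigma^{-4}\bigr)=16(2\theta^2+\theta^4)\leq48\theta^2.
$$
Thus $|(\det A)(t)|\leq96C_0\theta^2<\delta$ for $|t|\leq K$, which again contradicts \eqref{gap}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{div}]
Let $\{r_m\}_{m\in\Z_+}$ be a sequence in $D$ taking each value of $D$ infinitely often, and let $E_m=\{n\in\N\setminus D:n\leq m\}$. No element of $E_m$ divides $r_m$.

Start from $\omega^{(0)}$. Suppose that $\omega^{(m)}$ has been built and blocks $(n,\epsilon_n)$ for all $n\in E_m$ with $n<m$. If $m\in E_m$, choose $\epsilon_m$ so small that $\omega^{(m)}$ blocks $(m,\epsilon_m)$. Proposition~\ref{step} provides an $m$-refinement $\omega^{(m+1)}$ which blocks all these pairs and has a $(1,r_m,m,4^{-m})$-system.

Let $T$ be the shift with norm sequence $\omega=\lim\omega^{(m)}$. By Lemma~\ref{limit}, $(T^r)^{(N)}$ is cyclic for all $r\in D$ and $N\in\N$. Since $1\in D$, this includes $T\oplus T$.

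Suppose that $T^n$ is cyclic for some $n\notin D$. Then $n\geq2$, and $S_n^{(2)}$ is cyclic by Lemma~\ref{pow}. Lemma~\ref{sing} gives a $2\times2$ matrix $M$ of Laurent polynomials in $z^n$ with $\det M=0$, such that all entries of $M-\mathbf 1$ have $\omega$-norm at most $\epsilon_n$. Take $m>n$ so large that all exponents of $M$ lie in $[-m,m]$. Then $M\in\M(\omega^{(m)},n,\epsilon_n)$. This is impossible, since $\omega^{(m)}$ blocks $(n,\epsilon_n)$.
\end{proof}

\section{Proof of Theorems~\ref{mono} and~\ref{weak}}

To rule out weak supercyclicity we use random functionals. Arguments of this kind for weakly closed sequences go back at least to \cite{kad,shk1}.

\begin{lemma}\label{closed}
Let $\Lambda\subseteq\N$, and let $y_n\in X$ for $n\in\Lambda$. Suppose that there are $\epsilon>0$ and numbers $\tau_t\geq0$ such that $\{\tau_t/\omega_t\}\in\ell_{p'}(\Z)$ and, for each $n\in\Lambda$, $\tau_t|y_n(t)|\geq(n/2)^\epsilon$ for some $t$. Then $\{y_n:n\in\Lambda\}$ is weakly closed.
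\end{lemma}

\begin{proof}
Let $\xi_t$ be independent and uniformly distributed in the unit disk. Then $\phi(y)=\sum\xi_t\tau_ty(t)$ is a bounded functional on $X$. Conditioning on all but one of the $\xi_t$, we find that $|\phi(y_n)|\leq R$ has probability at most $R^2(n/2)^{-2\epsilon}$. Take independent copies $\phi_1,\dots,\phi_l$ of $\phi$ with $2\epsilon l>1$. By the Borel--Cantelli lemma, almost surely each of the sets $\{y:\max_i|\phi_i(y)|<R\}$, $R\in\N$, contains only finitely many $y_n$. These sets are weakly open and cover $X$, which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mono}]
Suppose that $\sum\omega_n^{-2q}<\infty$. Since $\frac1p+\frac1{2q}=\frac12$, the space $X$ embeds continuously into $\ell_2(\Z)$, which we view as $L_2$ of the circle. If $\mu(T^{(n)})<n$, Lemma~\ref{sing} makes the $n\times n$ identity matrix an $L_2$-limit of singular matrices. A subsequence converges almost everywhere, which is absurd. Together with Lemma~\ref{pow}, this gives $\mu(T^n)\geq\mu(T^{(n)})\geq n$.

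Suppose that the series diverges, and fix $r\in\N$. By monotonicity, $\Sigma_J=\sum_{j=1}^J\omega_{rj}^{-2q}\to\infty$. For $1\leq j\leq J$ put $a_j=\Sigma_J^{-1/2}\omega_{rj}^{-q}$ and $\alpha_j=a_j\omega_{rj}$. As $p(q-1)=2q$,
$$
\sum a_j^2=1,\qquad\sum\alpha_j^p=\Sigma_J^{1-p/2}.
$$
With independent random signs $\xi_j$, let $P=\sum\xi_ja_jz^{rj}$ and $Q=\sum\xi_ja_jz^{-rj}$. Then $\|P\|^p=\|Q\|^p=\Sigma_J^{1-p/2}$, and
$$
PQ-1=\sum_{l=1}^{J-1}c_l(z^{rl}+z^{-rl}),\qquad c_l=\sum_{j=1}^{J-l}\xi_j\xi_{j+l}a_ja_{j+l}.
$$
For fixed $l$ the signs $\xi_j\xi_{j+l}$ are independent, because $\xi_{j+l}$ does not occur in the preceding products. Khintchine's inequality, the bound $\omega_{rl}\leq\omega_{r(j+l)}$ and Jensen's inequality give
$$
\omega_{rl}^p\,{\mathbb E}|c_l|^p\leq C_p\Bigl(\sum_ja_j^2\alpha_{j+l}^2\Bigr)^{p/2}\leq C_p\sum_ja_j^2\alpha_{j+l}^p.
$$
Summing over $l$, we find signs for which $\|PQ-1\|^p\leq2C_p\Sigma_J^{1-p/2}$. This bound tends to $0$. Since $\omega$ is even, $T$ is invertible. So, for any $m$ and $\epsilon$, the pair $(Q,P)$ is a $(1,r,m,\epsilon)$-system when $J$ is large. By Lemma~\ref{crit}, $T^r$ is cyclic.
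\end{proof}

\begin{proof}[Proof of Theorem~\ref{weak}]
For $p<\infty$, all powers of $T$ are cyclic by Theorem~\ref{mono}. For $p=\infty$, choose a finite $p_1$ with $\beta<\frac12-\frac1{p_1}$, and use the dense continuous embedding of $\ell_{p_1}(\Z)$ into $c_0(\Z)$.

The assumptions give $0<1-\beta p'<2q\beta<1$. Choose $\gamma$ strictly between $1-\beta p'$ and $2q\beta$, and then $\epsilon>0$ with
\begin{equation}\label{exps}
\epsilon-\beta+\frac{1-\gamma}{p'}<0,\qquad\epsilon-2\beta+\frac\gamma q<0.
\end{equation}
Suppose that $O(x)$ is weakly dense, and fix $n_0$ with $x(n_0)\neq0$. For $n\in\Z_+$ with $x(-n)\neq0$, put $y_n=z^nx/x(-n)$. The map $y\mapsto y/y(0)$ is weakly continuous on the weakly open set $\{y:y(0)\neq0\}$. Hence the $y_n$ are weakly dense in the hyperplane $\{y:y(0)=1\}$. We obtain a contradiction by showing that this countable set is weakly closed.

For $N=1,2,4,\dots$ let $s=\lceil N^\gamma\rceil$. Split the integers of $[N,2N)$ into residue classes modulo $s$, and in each class select one $n$ with the largest $|x(-n)|$. The selected numbers form a set $E_N$ with at most $s$ elements. Define two sequences on $\Z$ by
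\begin{align*}
\lambda^N_t&=N^\epsilon&&\text{if $s$ divides $t$ and $0<|t|<N$},\\
\eta^N_{n+n_0}&=N^\epsilon|x(-n)/x(n_0)|&&\text{if }n\in E_N,
\end{align*}
with all other terms equal to $0$.

Let $N\leq n<2N$ and $x(-n)\neq0$. If $n\in E_N$, then $\eta^N_t|y_n(t)|=N^\epsilon$ for $t=n+n_0$. Otherwise let $n^*$ be the selected member of the class of $n$. For $t=n-n^*$ we have $\lambda^N_t|y_n(t)|=N^\epsilon|x(-n^*)/x(-n)|\geq N^\epsilon$.

In the next two estimates, $C$ denotes constants independent of $N$. Since $\beta p'<1$,
$$
\|\lambda^N/\omega\|_{p'}\leq CN^\epsilon s^{-\beta}(N/s)^{1/p'-\beta}\leq CN^{\epsilon-\beta+(1-\gamma)/p'}.
$$
Since $\frac1{p'}=\frac1p+\frac1q$, H\"older's inequality gives
$$
\|\eta^N/\omega\|_{p'}\leq CN^{\epsilon-2\beta}\|\{x(-n)\omega_{-n}\}_{n\in E_N}\|_{p'}\leq CN^{\epsilon-2\beta+\gamma/q}.
$$
By \eqref{exps}, both bounds are summable over $N=1,2,4,\dots$. So $\tau=\sum_N(\lambda^N+\eta^N)$ satisfies the hypotheses of Lemma~\ref{closed}, and the $y_n$ with $n\geq1$ form a weakly closed set. Adding $y_0$, if it is defined, keeps the set weakly closed.
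\end{proof}

\section{Concluding remarks}\label{end}

Condition (M1) is different for each $k$. Let $c>0$, and put $\omega_n=e^{c\sqrt n}$, $\omega_{-n}=e^{-\sqrt n}$ for $n\in\Z_+$. If $k>c^2$, then $\omega_{m+kN}\omega_{-N}^k\to0$ as $N\to\infty$, so (M1) holds. If $k\leq c^2$, consider integers $n_0,\dots,n_k$ with sum $0$ whose positive members add up to $R$. At most $k$ of them are negative, so $\prod\omega_{n_i}\geq e^{c\sqrt R-\sqrt{kR}}\geq1$ and (M1) fails. Thus $\kappa=\lfloor c^2\rfloor+1$ in Corollary~\ref{l1}. The unweighted shift has $\kappa=\infty$.

For $p>2$, \cite[Corollary~2.7]{shk} gives a necessary condition for cyclicity of $T\oplus T$, and hence of $T^2$. In our notation it says that $\sum_n(\omega_{n-m}\omega_{-n-m})^{-q}=\infty$ for all $m\in\Z_+$. Theorem~\ref{mono} shows that it is also sufficient for even monotone norm sequences when $p<\infty$. Theorem~\ref{div} with $D=\{1\}$ shows that in general it does not imply cyclicity of $T^2$.

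\begin{problem}
For $p>1+\frac1k$, describe {\rm(M4)} and {\rm(M6)} explicitly in terms of an arbitrary norm sequence.
\end{problem}

We do not know whether the lower bound for $\beta$ in Theorem~\ref{weak} is optimal.

\begin{problem}
Let $p>2$. For which $\beta>0$ is the shift with $\omega_n=(1+|n|)^\beta$ weakly supercyclic?
\end{problem}

Finally, Theorem~\ref{div} works for $p$ arbitrarily close to $2$, while Theorem~Sh excludes such shifts on $\ell_2(\Z)$.

\begin{problem}
Can a Hilbert space operator $T$ have $T\oplus T$ cyclic and $T^2$ non-cyclic?
\end{problem}

\end{document}
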